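# The Non-convex Geometry of Matrix Completion with Weight Decay Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix completion is commonly solved by minimizing a loss on the observed entries of $UV^\top$ plus the weight decay $\frac\lambda2(\|U\|_F^2+\|V\|_F^2)$. Existing low-rank landscape guarantees either assume a restricted conditioning property, which entrywise sampling lacks, or add a penalty on large rows. We determine, up to one logarithm, how many columns $k$ the factors need when the objective is left unmodified. The answer is the number of observations per row, rather than the rank. For any convex loss with at most $d$ observations per row and column, every second-order critical point is optimal for the convex program up to a factor $k/(k-2d)$ in the penalty. If the entries of a $\mu$-incoherent $n\times n$ matrix of rank $r$ are observed with probability $p\gtrsim \mu r\log^5 n/n$, and $k\ge 40np$, then every second-order critical point recovers the matrix with error $O(\lambda)$, whatever its condition number. Conversely, for every $k\lesssim np/\log n$ and every small $\lambda$, spurious local minima exist with high probability, even for the all-ones matrix with half of its entries observed.

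## 1 Introduction

Let $f$ be a convex loss on $\mathbb R^{n\times m}$ and let $\lambda>0$. We study the convex program and its Burer–Monteiro factorization [1, 2],

$$\min_{X}\ f(X)+\lambda\|X\|_*, \tag{P}$$

$$\min_{U\in\mathbb R^{n\times k},\,V\in\mathbb R^{m\times k}}\ g(U,V)=f(UV^\top)+\frac\lambda2\big(\|U\|_F^2+\|V\|_F^2\big). \tag{F}$$

Li, Zhu and Tang [3] proved that (F) has no spurious local minima when $f$ is well-conditioned along low-rank directions and $k$ is at least the rank of the solution. Their aim was to let (F) inherit the statistical guarantees of (P), the leading example being the near-optimal sample complexity of matrix completion [4].

That example is not covered by their hypothesis or by its later refinements. A completion loss is constant along the rank-one matrix supported on any unobserved entry, so its restricted condition number is infinite. We ask whether (F) nevertheless has a benign landscape.

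### 1.1 Our Approach: Counting Observations per Row

We replace conditioning by sparsity. Suppose that $f$ depends only on the entries in a set $\Omega$, with at most $d$ of them in each row and column. A row of $U$ then interacts with at most $d$ rows of $V$. It can move in $k-d$ directions without changing any observed entry. When $k$ is a large multiple of $d$, these directions are enough to detect any substantial violation of the optimality condition of (P). When $k$ is smaller than $d$ by a logarithmic factor, the unobserved entries can hold all $k$ columns in a wrong configuration.

### 1.2 Enlightening Examples

**One missing entry.** Observe the $2\times2$ all-ones matrix except for its top-left entry, and use the squared loss with $k=1$. The rank-one matrix

$$X_T=\begin{bmatrix}-T&1\\1&-1/T\end{bmatrix},\qquad T>0,$$

has loss $\frac12(1+1/T)^2$. The loss pushes $T$ up, and the weight decay, which is about $\lambda T$, pushes it down. For small $\lambda$ the two balance near $T=\lambda^{-1/2}$, far from the truth. Section 5 finds $k$ compatible copies of this mechanism inside a random sampling pattern.

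**One unused direction.** Suppose that $Uq=Vq=0$ for a unit vector $q$. Moving all rows along $q$ shows that a second-order critical point satisfies $\|\nabla f\|\le\lambda$, and is therefore optimal. For $k>d$, each row has unused directions of its own, although there may be none common to all rows. Section 3 shows that this weaker property gives almost the same conclusion.

### 1.3 Our Results

**Definition 1.** A *second-order critical point* of $g$ satisfies $\nabla g=0$ and $\nabla^2g\succeq0$. Every local minimum is such a point, and every other critical point is a strict saddle. A local minimum is *spurious* if it is not global.

**Definition 2.** A matrix $M\in\mathbb R^{n\times n}$ of rank $r$, with compact singular value decomposition $A\Sigma B^\top$, is *$\mu$-incoherent* if all rows of $A$ and $B$ have norm at most $\rho:=\sqrt{\mu r/n}$.

**Theorem 1 (Informal statement of our results).**

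1. Let $f\ge0$ be convex and depend on at most $d$ entries per row and column. If $k>2d$, the value of every second-order critical point of (F) is within a factor $k/(k-2d)$ of the optimal value of (P).
2. Let each entry of a $\mu$-incoherent matrix be observed with probability $p\gtrsim\mu r\log^5n/n$, and let $k\ge40np$. With high probability, for every $\lambda$ above the noise level, every second-order critical point has mean absolute error $O(\lambda\sqrt{\mu r}/n)$.
3. Let $M$ be the all-ones matrix, $p\le1/2$ and $1\le k\lesssim np/\log n$. With high probability, for every $\lambda\le n^{-14}$, (F) has a local minimum that gets the sign of 90% of the entries wrong.

The formal statements are Theorems 2, 3 and 4. At the smallest sampling rate in part 2, the width is $k=O(\mu r\log^5n)$, and the factors take a constant multiple of the memory needed for the data. Theorem 3 also gives two conditions under which all second-order critical points are exactly global minima. In particular, for the all-ones matrix with $C\log^6n\le np\le n/2$ and all sufficiently small $\lambda$, with high probability

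$$\text{spurious local minima exist if } k\le \frac{c\,np}{\log n},\qquad\text{and none exist if } k\ge40np.$$

Thus, at a fixed width, additional data can create spurious local minima.

### 1.4 Stylized Applications

In these applications each entry of an $n\times n$ matrix $M$ is observed independently with probability $p$, and $k\ge40np$. The corollaries are proved in Appendix C.

#### 1.4.1 Noisy Matrix Completion

Let $Y=M+N$, where $N$ has independent $\mathcal N(0,\sigma^2)$ entries, and take

$$f(X)=\frac1{2p}\|\mathcal P_\Omega(X-Y)\|_F^2. \tag{1.1}$$

**Corollary 1.** Let $M$ be $\mu$-incoherent of rank $r$, $np\ge C\mu r\log^5n$ and $\lambda=C\sigma\sqrt{n\log n/p}$. With probability at least $1-n^{-8}$, every second-order critical point satisfies

$$\frac1{n^2}\sum_{i,j}|(UV^\top-M)_{ij}|\le C'\sigma\sqrt{\frac{\mu r\log n}{np}}.$$

This is the parametric rate $\sigma\sqrt{r/(np)}$ up to a factor $\sqrt{\mu\log n}$, at every signal-to-noise ratio.

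#### 1.4.2 Weighted PCA with Missing Entries

Let $f(X)=\frac1{2p}\sum_{(i,j)\in\Omega}w_{ij}(X_{ij}-M_{ij})^2$ with $w_{ij}\ge1$. Theorem 3(a) applies for every $\lambda>0$. The weights may depend on $\Omega$ and have any dynamic range. The corresponding result in [3] needs all entries and a dynamic range of at most $1.5$, although it allows any $k\ge r$.

#### 1.4.3 1-bit Matrix Completion

Let the $Y_{ij}\in\{0,1\}$ be independent with law $\pi(M_{ij})$, where $\pi(x)$ is the Bernoulli law with mean $e^x/(1+e^x)$. Take $f(X)=\frac1p\sum_{(i,j)\in\Omega}[\log(1+e^{X_{ij}})-Y_{ij}X_{ij}]$.

**Corollary 2.** Let $M$ be arbitrary, $np\ge C\log n$ and $\lambda=C\sqrt{n/p}$. With probability at least $0.99$, every second-order critical point satisfies

$$\frac1{n^2}\sum_{i,j}\mathrm{KL}\big(\pi(M_{ij})\,\|\,\pi((UV^\top)_{ij})\big)\le \frac{C'\|M\|_*}{n\sqrt{np}}.$$

For bounded entries and rank $r$, this is the rate $\sqrt{r/(np)}$ of the convex estimator in [5]. The treatment in [3] needs $p=1$ and holds only where $\|UV^\top\|_\infty\le1.3169$.

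### 1.5 Prior Arts and Inspirations

**Landscapes under conditioning assumptions.** The result of [3] was sharpened by Zhang [6], Ouyang, Pong and Yue [7], and McRae and Zhang [8]. McRae [9] requires upper isometry only on a tangent space. Entrywise sampling has no lower isometry on low-rank matrices, which is the obstacle addressed here. Without conditioning assumptions, generic-cost results for semidefinite programs need $k\gtrsim\sqrt{|\Omega|}$ [10, 11]. This is of order $\sqrt{nd}$, compared with $d$ here.

**Non-convex matrix completion.** The global landscape theorems of Ge, Lee and Ma [12], Ge, Jin and Zheng [13], and Chen and Li [14] work at $k=r$, but add a penalty on large rows. They need at least of order $\mu^2r^2\kappa^2$ observations per row, where $\kappa$ is the condition number of $M$. Particular algorithms with special initializations avoid the penalty [15] or reach nearly optimal sample sizes [16]. For convex exact completion, the optimal order $\mu r\log n$ per row was obtained in [17, 18].

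Barriers and unattained infima in rank-constrained completion appear in [19, 20], and the first example in Section 1.2 is of that kind. Spurious minima for structured sampling patterns are constructed in [21]. Theorem 4 concerns typical random patterns, with weight decay and heavy over-parameterization.

**Techniques.** Averaging the Hessian over row-wise projections of a common vector comes from work on Max-Cut and synchronization [22, 23]. Theorem 2 is an analogue of the Grothendieck-type inequality of Mei, Misiakiewicz, Montanari and Oliveira [22]. Here the projections come from the neighbors of a row, rather than from a constraint. Our sampling lemma draws on Zhang's covering argument [24] and on fast rates for smooth losses [25, 26]. The norm it controls is dual to the row-and-column norm used by Chen [27].

### 1.6 Notations

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $|\cdot|$ for the Euclidean norm. The sum and the maximum of the row norms are $\|\cdot\|_{2,1}$ and $\|\cdot\|_{2,\infty}$. The map $\mathcal P_\Omega$ sets the entries outside $\Omega$ to zero. We view $\Omega$ as a bipartite graph between rows and columns. The letters $c,C,C'$ denote positive absolute constants, which may change from line to line.

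## 2 Problem Formulation

Throughout, $f$ is convex, twice continuously differentiable, and satisfies $f(X)=f(\mathcal P_\Omega X)$. Following [3], put

$$X=UV^\top,\quad G=\nabla f(X),\quad W=\begin{bmatrix}U\\V\end{bmatrix},\quad \Xi=\begin{bmatrix}\lambda I&G\\G^\top&\lambda I\end{bmatrix}.$$

The extreme eigenvalues of $\Xi$ are $\lambda\pm\|G\|$. For a direction $D$ with blocks $D_U,D_V$, let $\dot X=D_UV^\top+UD_V^\top$. Then

$$\nabla g=\Xi W,\qquad [\nabla^2g](D,D)=\langle\Xi,DD^\top\rangle+[\nabla^2f(X)](\dot X,\dot X). \tag{2.1}$$

The following facts are standard.

**Proposition 1.** Let $W$ be a critical point of $g$.

- (a) We have $\|W\|_F^2=2\|X\|_*$ and $\langle G,X\rangle=-\lambda\|X\|_*$. At least $\operatorname{rank}X$ singular values of $G$ equal $\lambda$. The matrix $WW^\top$ is twice the positive part of $\begin{bmatrix}0&X\\X^\top&0\end{bmatrix}$.
- (b) If $\|G\|\le\lambda$, then $X$ solves (P) and $W$ solves (F).
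- (c) If $\nabla^2g(W)\succeq0$ and $\operatorname{rank}X<k$, then $\|G\|\le\lambda$.

*Proof.* The equations $GV=-\lambda U$ and $G^\top U=-\lambda V$ give $U^\top U=V^\top V$. Hence $U=A'\Sigma'^{1/2}O$ and $V=B'\Sigma'^{1/2}O$, where $A'\Sigma'B'^\top$ is a compact singular value decomposition of $X$ and $O$ has orthonormal rows. It follows that $GB'=-\lambda A'$ and $G^\top A'=-\lambda B'$. These formulas give (a).

In case (b), they also give $-G\in\lambda\partial\|X\|_*$, so $X$ solves (P). The inequality $g\ge f+\lambda\|\cdot\|_*$ holds everywhere and is an equality at $W$, so $W$ solves (F).

In case (c), there is a unit vector $q$ with $Wq=0$. Taking $D=xq^\top$ in (2.1) gives $x^\top\Xi x\ge0$ for every $x$. ∎

## 3 Understanding the Factored Landscapes for General Losses

### 3.1 Transforming the Landscape of a Sparse Loss

**Theorem 2.** Let $\Omega$ have maximum degree $d$, and let $k>2d$. At every point where $\nabla^2g\succeq-\zeta I$,

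$$\|\nabla f(UV^\top)\|\le\frac{k}{k-2d}\,(\lambda+\zeta). \tag{3.1}$$

Consequently, every second-order critical point satisfies

$$g(U,V)\le f(X')+\frac{k}{k-2d}\,\lambda\|X'\|_*\qquad\text{for all }X'\in\mathbb R^{n\times m}. \tag{3.2}$$

The theorem is deterministic. It involves neither the curvature of $f$ nor the rank of $X'$.

### 3.2 Proof Idea: Directions That the Loss Cannot See

Let $x$ be a bottom eigenvector of $\Xi$. The direction $xq^\top$ makes the first term of the Hessian in (2.1) as negative as possible, but the second term may be arbitrarily large. We project each row of $xq^\top$ away from the neighboring rows of $W$, which removes the second term. Each projection discards only $d$ of the $k$ dimensions, so on average over $q$ the first term changes little.

### 3.3 A Formal Proof of Theorem 2

Index the rows $w_i$ of $W$ by the vertices of $\Omega$. For each $i$, choose an orthogonal projector $\Pi_i$ on $\mathbb R^k$, of rank exactly $k-d$, such that $\Pi_iw_j=0$ for every neighbor $j$ of $i$.

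Let $x$ be a unit eigenvector of $\Xi$ for the eigenvalue $\lambda-\|G\|$. For $q\in\mathbb R^k$, let $D$ have rows $x_i\Pi_iq$. Then $\mathcal P_\Omega\dot X=0$, so (2.1) gives $\langle\Xi,DD^\top\rangle\ge-\zeta\|D\|_F^2$. Summing over an orthonormal basis of vectors $q$ yields

$$\sum_{i,j}\Xi_{ij}x_ix_j\langle\Pi_i,\Pi_j\rangle\ge-\zeta(k-d). \tag{3.3}$$

Write $\Pi_i=\frac{k-d}{k}I+\widetilde\Pi_i$. Then $\operatorname{tr}\widetilde\Pi_i=0$ and $\|\widetilde\Pi_i\|_F^2=d(k-d)/k$. The left side of (3.3) equals

$$\frac{(k-d)^2}{k}x^\top\Xi x+\sum_{i,j}\Xi_{ij}\langle x_i\widetilde\Pi_i,x_j\widetilde\Pi_j\rangle\le\frac{(k-d)^2}{k}(\lambda-\|G\|)+\frac{d(k-d)}{k}(\lambda+\|G\|).$$

Hence $k\lambda-(k-2d)\|G\|\ge-k\zeta$, which is (3.1).

At a critical point, convexity and Proposition 1(a) give

$$f(X')\ge f(X)+\langle G,X'-X\rangle\ge g(U,V)-\|G\|\,\|X'\|_*.$$

Together with (3.1) for $\zeta=0$, this proves (3.2). ∎

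## 4 Understanding the Factored Landscapes Above the Threshold

### 4.1 Transforming the Landscape for Matrix Completion

Fix a $\mu$-incoherent matrix $M=A\Sigma B^\top\in\mathbb R^{n\times n}$ of rank $r$. Let $\Omega$ contain each entry independently with probability $p$. Write

$$\|E\|_\Omega=p^{-1/2}\|\mathcal P_\Omega E\|_F,\quad \mathcal P_\perp E=(I-AA^\top)E(I-BB^\top),\quad \mathcal P_{\mathcal T}E=E-\mathcal P_\perp E.$$

We assume that the loss is strongly convex in the observed entries and that $\lambda$ dominates the noise $G^\circ=\nabla f(M)$:

$$\begin{gathered}{}[\nabla^2f(X)](E,E)\ge\|E\|_\Omega^2\quad\text{for all }X,E,\\ \|G^\circ\|\le\lambda/8,\qquad \|G^\circ B\|_{2,\infty}\le\lambda\rho,\qquad\|G^{\circ\top}A\|_{2,\infty}\le\lambda\rho.\end{gathered} \tag{C}$$

For the loss (1.1) with $Y=M$, condition (C) holds for every $\lambda>0$.

**Theorem 3.** Suppose that $np\ge C\mu r\log^5n$. With probability at least $1-n^{-9}$, the following statements hold simultaneously for all $k\ge40np$ and all $f,\lambda$ satisfying (C).

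**(a) Recovery.** Every second-order critical point satisfies

$$\|X-M\|_\Omega\le C\lambda\sqrt{\mu r},\qquad \frac1{n^2}\sum_{i,j}|X_{ij}-M_{ij}|\le\frac{C\lambda\sqrt{\mu r}}{n},\qquad \|X-M\|_F\le C\lambda\sqrt{\mu rn}.$$

The same bounds hold at every point with

$$\nabla^2g\succeq-\frac\lambda{10}I,\qquad \|\nabla g\|_F\Big(\|W\|_F+\sqrt{2\|M\|_*}\Big)\le\lambda^2r. \tag{4.1}$$

**(b) Global optimality with noise.** Let $f$ be the loss (1.1), and suppose also that $k\ge C\mu r/p$. This is automatic when $np^2\ge C\mu r$. Then every second-order critical point is a global minimum of (F) and solves (P).

**(c) Global optimality for small $\lambda$.** Let $f$ be the loss (1.1) with $Y=M$. Let $Z^\circ$ have the least Frobenius norm among the matrices $Z$ supported on $\Omega$ with $\mathcal P_{\mathcal T}Z=AB^\top$. Suppose that $Z^\circ$ exists and $\|\mathcal P_\perp Z^\circ\|<1$. Then the conclusion of (b) holds for all sufficiently small $\lambda>0$.

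The hypothesis of (c) is the classical least-squares certificate. Candès and Tao establish it with probability $1-O(n^{-3})$ in their proof of [4, Theorem 1.2]. They assume $np\ge C\mu_s^2r\log^6n$, where $\mu_s\sqrt r/n$ bounds the absolute entries of $AA^\top-\frac rnI$, $BB^\top-\frac rnI$ and $AB^\top$. The all-ones matrix has $\mu_s=1$. Parts (a) and (b) do not use their result.

The tolerances in (4.1) are inverse polynomial on sublevel sets of $g$ for the loss (1.1). Part (a) therefore applies to the output of any method that finds approximate second-order critical points, such as perturbed gradient descent [28].

### 4.2 Proof Idea: Connecting the Optimality Conditions

Theorem 2 shows that the optimality condition $\Xi\succeq0$ fails by at most $\lambda/4$. To absorb this loss, we must control $\|A^\top(X-M)B\|_*$ without knowing that $X$ is incoherent. The norm that makes this possible is

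$$\|E\|_{\rm rc}=\min_{E=E_1+E_2}\ \|E_1\|_{2,1}+\|E_2^\top\|_{2,1}.$$

It satisfies $\|E\|_F\le\|E\|_{\rm rc}$ and $\sum_{i,j}|E_{ij}|\le\sqrt n\,\|E\|_{\rm rc}$.

### 4.3 A Formal Proof of Theorem 3

**Supporting Lemmas.** The first lemma replaces restricted strong convexity. It holds for all matrices, however large their individual rows are. Its proof is in Appendix A.

**Lemma 1.** With probability at least $1-n^{-10}$, for all $R\in\mathbb R^{n\times n}$ and $F,H\in\mathbb R^{n\times r}$, the matrix $E=R+FB^\top+AH^\top$ satisfies

$$\|E\|_{\rm rc}\le C\sqrt n\,\|E\|_\Omega+\frac{C\log^{5/2}n}{\sqrt p}\Big(\|R\|_*+\rho\|F\|_{2,1}+\rho\|H\|_{2,1}\Big).$$

**Lemma 2.** Every $E$ satisfies $\|A^\top EB\|_*\le\rho\|E\|_{\rm rc}$, and can be written as $R+FB^\top+AH^\top$ with

$$\|R\|_*\le\|\mathcal P_\perp E\|_*+\rho\|E\|_{\rm rc},\qquad \|F\|_{2,1}+\|H\|_{2,1}\le\|E\|_{\rm rc}.$$

*Proof.* Take an optimal splitting $E=E_1+E_2$. Expanding over rows gives $\|A^\top E_1\|_*\le\rho\|E_1\|_{2,1}$, and likewise $\|E_2B\|_*\le\rho\|E_2^\top\|_{2,1}$. This proves the first claim. For the second, take $F=E_1B$, $H=E_2^\top A$ and

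$$R=\mathcal P_\perp E+AA^\top E_1(I-BB^\top)+(I-AA^\top)E_2BB^\top.\qquad∎$$

We work on the event that Lemma 1 holds and all degrees are at most $2np$. By Chernoff's bound, it has probability at least $1-n^{-9}$.

**Proof of (a).** Let $W$ satisfy (4.1). Put $E=X-M$ and $\nu=\rho\|E\|_{\rm rc}$. Lemmas 1 and 2 give

$$\nu\le C\sqrt{\mu r}\,\|E\|_\Omega+C\sqrt{\frac{\mu r\log^5n}{np}}\,\big(\|\mathcal P_\perp E\|_*+2\nu\big).$$

With a large enough constant in the assumption on $p$, this implies

$$\nu\le C\sqrt{\mu r}\,\|E\|_\Omega+\tfrac1{16}\|\mathcal P_\perp E\|_*. \tag{4.2}$$

*Comparing the factors.* Define

$$Q=\frac1{\sqrt2}\begin{bmatrix}A\\B\end{bmatrix},\quad W^\star=Q(2\Sigma)^{1/2},\quad K_\pm=\frac{A^\top U\pm B^\top V}{\sqrt2},\quad \Gamma=A^\top EB.$$

Then $K_+=Q^\top W$, and $\|\Gamma\|_*\le\nu$ by Lemma 2. The energy of $W$ outside the range of $Q$ is

$$\tau:=\|(I-QQ^\top)W\|_F^2=\|K_-\|_F^2+\|(I-AA^\top)U\|_F^2+\|(I-BB^\top)V\|_F^2.$$

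In particular, $\|\mathcal P_\perp E\|_*=\|\mathcal P_\perp X\|_*\le\tau/2$. Direct expansion gives

$$K_+K_+^\top-2\Sigma=K_-K_-^\top+\Gamma+\Gamma^\top. \tag{4.3}$$

Taking traces and using $\|W\|_F^2=\tau+\|K_+\|_F^2$, we get

$$\|W\|_F^2-2\|M\|_*\ge\tau-2\nu. \tag{4.4}$$

Choose $\Theta\in\mathbb R^{k\times r}$ with orthonormal columns such that $K_+\Theta=(K_+K_+^\top)^{1/2}$, and let $D=W^\star-W\Theta$. The Powers–Størmer inequality [29] states that $\|P_1^{1/2}-P_2^{1/2}\|_F^2\le\|P_1-P_2\|_*$ for $P_1,P_2\succeq0$. Together with (4.3), it gives

$$\|D\|_F^2\le\|(2\Sigma)^{1/2}-(K_+K_+^\top)^{1/2}\|_F^2+\tau\le2\tau+2\nu. \tag{4.5}$$

*Using criticality.* Theorem 2 gives $\|G\|\le\frac{10}9\cdot\frac{11}{10}\lambda$, so $\Xi\succeq-\frac\lambda4I$. Since $\Xi W=\nabla g$,

$$\begin{aligned}2\langle G,E\rangle+\lambda\big(\|W\|_F^2-2\|M\|_*\big)&=\langle\Xi,WW^\top-W^\star W^{\star\top}\rangle\\&=-\langle\Xi,DD^\top\rangle+\langle\nabla g,W\rangle-\langle(\nabla g)\Theta,2W^\star-W\Theta\rangle\\&\le\tfrac\lambda4\|D\|_F^2+2\lambda^2r.\end{aligned}$$

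Substituting (4.4) and (4.5) yields

$$\langle G,E\rangle+\tfrac14\lambda\tau\le\tfrac54\lambda\nu+\lambda^2r. \tag{4.6}$$

*Bounding the noise.* By (C) and the decomposition in Lemma 2,

$$|\langle G^\circ,E\rangle|\le\tfrac\lambda8\big(\tfrac\tau2+\nu\big)+\lambda\nu.$$

Condition (C) also gives $\|E\|_\Omega^2\le\langle G-G^\circ,E\rangle$.

*Combining the bounds.* With (4.6), these two inequalities give

$$\|E\|_\Omega^2+\tfrac3{16}\lambda\tau\le3\lambda\nu+\lambda^2r.$$

By (4.2), $\nu\le C\sqrt{\mu r}\|E\|_\Omega+\tau/32$. Therefore

$$\|E\|_\Omega^2+\tfrac3{32}\lambda\tau\le C\lambda\sqrt{\mu r}\,\|E\|_\Omega+\lambda^2r.$$

Since $\mu\ge1$, it follows that $\|E\|_\Omega\le C\lambda\sqrt{\mu r}$, then $\tau\le C\lambda\mu r$, and then $\nu\le C\lambda\mu r$. Thus $\|E\|_{\rm rc}\le C\lambda\sqrt{\mu rn}$, which gives the other two bounds in (a).

**Proof of (b).** Suppose that $\operatorname{rank}X=k$. By Proposition 1(a) and (C), the matrix $G-G^\circ=\mathcal P_\Omega E/p$ has $k$ singular values of size at least $7\lambda/8$. Hence

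$$k(7\lambda/8)^2\le\|E\|_\Omega^2/p\le C\lambda^2\mu r/p.$$

This contradicts the assumption on $k$ when its constant is large enough. So $\operatorname{rank}X<k$, and Proposition 1(b),(c) applies.

**Proof of (c).** Take any sequence of second-order critical points with $\lambda\to0$. In this part, implied constants may depend on $M$ and $\Omega$. By (a), $E=O(\lambda)$. The matrices $Z=-G/\lambda=-\mathcal P_\Omega E/(p\lambda)$ and $S=\Xi/\lambda$ are bounded.

Put $P=WW^\top$ and $P_\star=W^\star W^{\star\top}$. Taking the positive part is nonexpansive in the Frobenius norm, so Proposition 1(a) gives $P-P_\star=O(\lambda)$. Since $SP=0$,

$$SP_\star=O(\lambda),\qquad P_\star SP_\star=(P_\star-P)S(P_\star-P)=O(\lambda^2).$$

The first relation gives $ZB\to A$ and $Z^\top A\to B$, so $\mathcal P_{\mathcal T}Z\to AB^\top$. Multiplying the second by the pseudoinverse of $P_\star$ and taking traces gives

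$$\|M\|_*-\langle Z,M\rangle=\tfrac12\langle S,P_\star\rangle=O(\lambda^2).$$

Also $\langle Z,X\rangle=\|X\|_*\ge\langle Z^\circ,X\rangle$ and $\langle Z^\circ,M\rangle=\|M\|_*$. As $Z-Z^\circ$ is supported on $\Omega$,

$$-p\lambda\langle Z-Z^\circ,Z\rangle=\langle Z-Z^\circ,X-M\rangle\ge-O(\lambda^2).$$

Every limit point $Z'$ of $Z$ therefore satisfies $\|Z'\|_F\le\|Z^\circ\|_F$, as well as the linear constraints defining $Z^\circ$. The least-norm solution is unique, so $Z\to Z^\circ$.

Eventually, then, $\sigma_{r+1}(Z)<1$ and $\operatorname{rank}X\ge r$. By Proposition 1(a), at least $r$ singular values of $Z$ equal one, so these are the largest ones. Hence $\|G\|=\lambda$, and Proposition 1(b) applies. Since the sequence was arbitrary, (c) follows. ∎

## 5 Understanding the Factored Landscapes Below the Threshold

### 5.1 Spurious Local Minima at Every Smaller Width

**Theorem 4.** Let $\Omega\subseteq[n]\times[n]$ contain each entry independently with probability $p\le1/2$. With probability at least $1-n^{-5}$, the following holds simultaneously for all $k,\lambda,Y$ with

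$$1\le k\le\frac{c\,np}{\log n},\qquad 0<\lambda\le n^{-14},\qquad \max_{i,j}|Y_{ij}-1|\le n^{-4}.$$

Problem (F) with the loss (1.1) has a spurious local minimum at which at least $0.9n^2$ entries of $UV^\top$ are negative.

The all-ones matrix has rank, incoherence and condition number equal to one. So no width depending only on these quantities and on powers of $\log n$ can give a benign landscape for all $p$ and $\lambda$. The exponents $14$ and $4$ are not optimized.

### 5.2 Proof Idea: Hiding Each Column in an Unobserved Block

A random pattern contains many small blocks $I_a\times J_a$ with no observations. We use the $a$th columns of the factors to put a large negative value $-T_a$ on the $a$th block and to fit the other entries in its rows and columns. This uses up the rank and forces most of the remaining entries to be about $-\sum_a1/T_a$. Connectivity of the observed graph prevents the factors from leaving this configuration without first increasing the loss.

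### 5.3 A Formal Proof of Theorem 4

**Supporting Lemma.** The following is proved in Appendix B.

**Lemma 3.** With probability at least $1-n^{-5}$, for every $k$ in the stated range, the rows can be partitioned into nonempty sets $I_0,\dots,I_k$, and the columns into nonempty sets $J_0,\dots,J_k$ and a remainder, such that:

1. $|I_0|,|J_0|\ge0.95n$, and $\Omega_0:=\Omega\cap(I_0\times J_0)$ is nonempty;
2. for $b\ge1$, no column of $J_b$ has a neighbor in $I_b$, and each column in the remainder has no neighbor in some $I_b$ with $b\ge1$;
3. for all distinct $a,b\in\{0,\dots,k\}$, the subgraph of $\Omega$ between $I_a$ and $J_b$ is connected.

Taking $c$ small, we may assume that $n$ is large. It suffices to find a suitable local minimum of

$$\Phi(X)=\tfrac12\|\mathcal P_\Omega(X-Y)\|_F^2+p\lambda\|X\|_*$$

among matrices of rank at most $k$. Indeed, $p\,g(U,V)\ge\Phi(UV^\top)$, with equality when $U^\top U=V^\top V$. A balanced factorization of such a matrix is therefore a local minimum of $g$.

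**Coordinates.** Fix $i_a\in I_a$ and $j_a\in J_a$ for $1\le a\le k$. Consider matrices of rank $k$ whose rows $i_1,\dots,i_k$ are independent and for which all $T_a:=-X_{i_aj_a}$ are positive. They form a relatively open set. Each has a unique factorization $X_{ij}=\sum_{l=1}^ku_{il}v_{jl}$ with $u_{i_al}=\mathbf 1_{\{a=l\}}$, and the factors depend continuously on $X$.

For $i\in I_a$ and $j\in J_b$, where $0\le a,b\le k$, define $\alpha,\beta,x,y$ by

$$u_{il}=\begin{cases}\alpha_i,&l=a,\\-x_{il}/T_l,&l\ne a,\end{cases}\qquad v_{jl}=\begin{cases}-T_b\beta_j,&l=b,\\y_{jl},&l\ne b.\end{cases}$$

If $a\ne b$ or $a=b=0$, then

$$X_{ij}=\mathbf 1_{\{a\ge1\}}\alpha_iy_{ja}+\mathbf 1_{\{b\ge1\}}x_{ib}\beta_j-\sum_{l\ne a,b}\frac{x_{il}y_{jl}}{T_l}. \tag{5.1}$$

The *reference values* are $\alpha_i=\beta_j=y_{jl}=1$ and $x_{il}=\mathbf 1_{\{i\in I_0\}}$. A hat denotes the deviation from the reference value, and $\Delta$ is the largest absolute deviation. By construction, $\hat\alpha_{i_a}=\hat x_{i_al}=\hat\beta_{j_a}=0$.

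Let $\mathcal R$ be the set of matrices with

$$\Delta\le\delta:=\frac1{32n},\qquad T_l\ge T_{\min}:=2048n^3\quad\text{for all }l.$$

The columns in the remainder are unrestricted. On $\mathcal R$, the factor $u$ is bounded, the factor $v$ consists of entries of $X$, and the matrix $(X_{i_aj_b})$ is uniformly diagonally dominant. Hence $\mathcal R$ is closed. Since $\Phi$ is coercive, it attains its minimum on $\mathcal R$. We show that neither constraint is active at a minimizer.

**The boundary $T_l=T_{\min}$.** Put $\Phi_0=\frac12\sum_{\Omega_0}Y_{ij}^2$. On $\mathcal R$, formula (5.1) gives

$$X_{ij}\le-\frac12\sum_l\frac1{T_l}<0\qquad\text{for }(i,j)\in I_0\times J_0. \tag{5.2}$$

The entries in $\Omega_0$ therefore contribute at least $\Phi_0+\frac14\sum_lT_l^{-1}$ to $\Phi$. If some $T_l=T_{\min}$, then $\Phi\ge\Phi_0+cn^{-3}$.

**The boundary $\Delta=\delta$.** Let $\eta$ be the maximum of $|X_{ij}-1|$ over the edges of the graphs in Lemma 3(3). On the graph between $I_a$ and $J_b$, set

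$$(\phi_i,\psi_j)=\begin{cases}(\hat\alpha_i,\ \hat y_{ja}),&b=0,\\(\hat x_{ib},\ \hat\beta_j),&a=0,\\(\hat\alpha_i+\hat x_{ib},\ \hat y_{ja}),&a,b\ge1.\end{cases}$$

By (5.1), every edge satisfies

$$|\phi_i+\psi_j|\le\omega:=\eta+2\Delta^2+4k/T_{\min}.$$

The graph is connected, has at most $2n$ vertices, and contains a vertex ($i_a$ or $j_b$) whose value is zero. Thus all $|\phi_i|,|\psi_j|\le2n\omega$. Every deviation is one of these values or a difference of two of them, so $\Delta\le4n\omega$.

When $\Delta=\delta$, each of $8n\Delta^2$ and $16nk/T_{\min}$ is at most $\delta/4$. Hence $\eta\ge1/(256n^2)$. Some observed entry outside $\Omega_0$ then has a residual of at least $cn^{-2}$, and $\Phi\ge\Phi_0+cn^{-4}$.

**An interior point with a smaller value.** Take the reference values and $T_l=n^8$ for all $l$. For each column in the remainder, copy column $j_b$, where $b\ge1$ is chosen so that the column has no neighbor in $I_b$. The entries in $\Omega_0$ equal $-kn^{-8}$. All other observed entries are within $n^{-7}$ of one. Also $\|X\|_*\le\sqrt n\,\|X\|_F\le n^{19/2}$. Therefore

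$$\Phi(X)\le\Phi_0+Cn^{-5}+\lambda n^{19/2}\le\Phi_0+Cn^{-9/2}.$$

This is smaller than both boundary bounds. A minimizer over $\mathcal R$ is thus a local minimum among matrices of rank at most $k$. By (5.2), it has at least $0.9n^2$ negative entries. Its value is at least $\Phi_0\ge1/4$, while the all-ones matrix has value $O(n^{-6})$. So it is spurious. ∎

## 6 Conclusion

For matrix completion with weight decay alone, the width needed for a guarantee at all small $\lambda$ is the number of observations per row, up to a factor $\log n$. Above this width, every second-order critical point recovers the matrix from a nearly optimal number of samples, with no row penalty and no dependence on the condition number. Below it, even the all-ones matrix has spurious local minima.

Some gaps remain. We do not treat widths between $c\,np/\log n$ and $40np$, and our sample size exceeds the convex optimum by a factor $\log^4n$. Exact global optimality is proved only under the conditions of Theorem 3(b),(c). With noise, our bound is nearly parametric for the mean absolute error but not for the Frobenius error. Finally, Theorem 4 needs a small $\lambda$, and it does not say that a randomly initialized method will reach the minima it constructs.

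## Appendix A. Proof of Lemma 1

Write $L=\log n$, and let $a_i,b_j,f_i,h_j$ be the rows of $A,B,F,H$.

**Splitting into strips.** Factor $R_{ij}=\langle\xi_i,\chi_j\rangle$ with $\sum_i|\xi_i|^2=\sum_j|\chi_j|^2=\|R\|_*$. Give row $i$ the weight $|\xi_i|^2+\rho|f_i|$ and column $j$ the weight $|\chi_j|^2+\rho|h_j|$. The total weight is

$$w=2\|R\|_*+\rho\|F\|_{2,1}+\rho\|H\|_{2,1},$$

and we may assume $w>0$. Sort the rows, and separately the columns, by decreasing weight.

For $s=1,2,4,\ldots\le n$, the *row strip* consists of the rows in positions $[s,2s)$ and the columns in positions at least $s$. The *column strip* consists of the columns in positions $[s,2s)$ and the rows in positions at least $2s$. These strips partition the entries. All rows and columns of a strip have weight at most $w/s$.

Consider a row strip, and rescale $R,F,H$ so that $w=s$. Put

$$\varphi_i=\rho f_i,\qquad x_i=(\xi_i,a_i/\rho)/\sqrt2,\qquad z_j=\sqrt2\,(\chi_j,\rho h_j).$$

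The restriction of $E$ to the strip belongs to the following deterministic class $\mathcal N_s$. A matrix $N$ is in $\mathcal N_s$ if it vanishes outside a set $S\times K^c$ with $|S|\le s$ and $|K|\le2s$, and on that set

$$N_{ij}=\langle\varphi_i,b_j/\rho\rangle+\langle x_i,z_j\rangle,\qquad |\varphi_i|,|x_i|\le1,\quad |z_j|^2\le2,\quad\sum_{j\notin K}|z_j|^2\le2s.$$

Its entries are at most $3$ in absolute value. Transposed column strips lie in the same class with $A$ in place of $B$.

**Covering the class.** We claim that for $1/(2n)\le t\le1$, there is a deterministic family of at most $\exp(CsL^2/t^2)$ matrices that approximates every member of $\mathcal N_s$ entrywise within $t$.

We use the perceptron argument. Given vectors $v_l$ of norm at most one, a vector $z$ and $\theta>0$, there are integers $m_l$ such that $\tilde z=\theta\sum_lm_lv_l$ satisfies

$$\sum_l|m_l|\le|z|^2/\theta^2,\qquad |z-\tilde z|\le|z|,\qquad \max_l|\langle v_l,z-\tilde z\rangle|\le\theta. \tag{A.1}$$

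To see this, start from $\tilde z=0$. While the last condition fails for some $l$, add $\pm\theta v_l$ with the appropriate sign. Each step lowers $|z-\tilde z|^2$ by at least $\theta^2$.

Set $\theta=t/4$. Each of the following four replacements changes every entry by at most $\theta$.

1. Apply (A.1) to each $\varphi_i$, using the fixed vectors $b_j/\rho$. The integer coefficients have total absolute sum at most $s/\theta^2$.
2. Apply (A.1) to each $z_j$, using the vectors $x_i$. This gives $\tilde z_j=\theta\sum_lm_{lj}x_l$ with $|\tilde z_j|\le3$, $\sum_l|m_{lj}|\le2/\theta^2$ and $\sum_{l,j}|m_{lj}|\le2s/\theta^2$.
3. By the Johnson–Lindenstrauss lemma, there is a linear map $\Lambda$ into dimension $\lceil CL/\theta^2\rceil$ that preserves all inner products among the $x_i$ and $\tilde z_j$ within $\theta$. Replace $\langle x_i,\tilde z_j\rangle$ by $\theta\sum_lm_{lj}\langle\Lambda x_i,\Lambda x_l\rangle$.
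4. Round each $\Lambda x_i$ to a fixed $(\theta^2/8)$-net of the ball of radius $2$. Each inner product changes by at most $\theta^2/2$, so each entry changes by at most $\theta$.

The resulting matrix is determined by the sets $S,K$, the integer coefficients, and at most $s$ net points. These have at most $e^{CsL}$, $(2n^2+1)^{3s/\theta^2}$ and $e^{CsL^2/\theta^2}$ possibilities, respectively. This proves the claim.

**Sampling the level sets.** For a fixed set $\mathcal S$ of entries, $\mathbb Ee^{-|\mathcal S\cap\Omega|}\le e^{-p|\mathcal S|/2}$. By Markov's inequality,

$$p|\mathcal S|\le2|\mathcal S\cap\Omega|+2u$$

with probability at least $1-e^{-u}$. Apply this with $u=C'sL^2/t^2$ to the sets $\{|\widetilde N_{ij}|>2t\}$, for all covering matrices $\widetilde N$, all dyadic $s$ and $t$, and both types of strip. The total failure probability is at most $n^{-10}$.

If $\widetilde N$ approximates $N$, its set contains $\{|N_{ij}|>3t\}$ and is contained in $\{|N_{ij}|>t\}$. Hence every $N\in\mathcal N_s$ satisfies

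$$p\,\#\{(i,j):|N_{ij}|>3t\}\le2\,\#\{(i,j)\in\Omega:|N_{ij}|>t\}+CsL^2/t^2.$$

Multiply by $t^2$ and sum over dyadic $t\in[1/(2n),1]$. An entry of size $v\in(3/n,3]$ contributes at least $pv^2/36$ on the left. An observed entry of size $v$ contributes at most $8v^2/3$ on the right. The squares of the entries of size at most $3/n$ sum to at most $9$. Therefore

$$\|N\|_F^2\le C\|N\|_\Omega^2+CsL^3/p.$$

**Summing the strips.** We have $\|N\|_{2,1}\le\sqrt s\,\|N\|_F$. After undoing the scaling, each strip with parameter $s$ contributes at most

$$C\sqrt s\,\|E\|_\Omega+CwL^{3/2}/\sqrt p$$

to $\|E\|_{\rm rc}$. Summing over the $O(L)$ dyadic values $s\le n$ proves the lemma. ∎

## Appendix B. Proof of Lemma 3

Fix $k$. Let $s$ be the least integer with $q:=(1-p)^s\le1/(40k)$. Since $p\le1/2$, we have $q\ge1/(80k)$. Also $s\le C\log n/p$, so $ks\le n/20$ when $c$ is small.

Fix disjoint sets $I_1,\dots,I_k$ of $s$ rows each, and let $I_0$ contain the other rows. Let $J_0$ consist of the columns with a neighbor in each of $I_1,\dots,I_k$. For $b\ge1$, let $J_b$ consist of the columns with no neighbor in $I_b$ and a neighbor in each of the other $k-1$ sets. Property 2 holds by definition.

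The columns are classified independently. Each belongs to $J_0$ with probability $(1-q)^k\ge39/40$, and to a given $J_b$ with probability $q(1-q)^{k-1}\ge1/(100k)$. By Chernoff's bound, except with probability $n^{-10}$,

$$|J_0|\ge0.95n,\qquad |J_b|\ge\frac n{200k}\ge\frac{\log n}{200\,c\,p}\quad\text{for all }b\ge1.$$

The edges meeting $I_0$ are independent of this classification. So $\Omega_0$ is nonempty except with probability $n^{-10}$. For $b\ge1$, the graph between $I_0$ and $J_b$ is a random bipartite graph whose sides have between $C\log n/p$ and $n$ vertices, where $C$ is as large as we wish. By the standard connectivity estimate for such graphs, it is connected except with probability $n^{-10}$.

Now let $a\ge1$ and $b\ne a$. Every column of $J_b$ has a neighbor in $I_a$. If the graph between them is disconnected, there is thus a set $S\subset I_a$ of size $1\le m\le s/2$ such that no column of $J_b$ has neighbors in both $S$ and $I_a\setminus S$. A given column belongs to $J_b$ and has both kinds of neighbor with probability at least

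$$\frac1{100k}\big(1-(1-p)^m\big)\big(1-\sqrt q\big)\ge\frac{\min(1,pm)}{400k}.$$

The probability of disconnection is therefore at most

$$\sum_{1\le m\le1/p}n^me^{-npm/(400k)}+2^se^{-n/(400k)}\le n^{-10}$$

when $c$ is small. A union bound over $a$, $b$ and $k$ completes the proof. ∎

## Appendix C. Proofs of the Corollaries

**Corollary 1.** Condition on a pattern $\Omega$ with degrees at most $2np$. Then $G^\circ=-\mathcal P_\Omega N/p$ is a Gaussian matrix whose variances sum to at most $2\sigma^2n/p$ in each row and column. The tail bound for matrix Gaussian series gives $\|G^\circ\|\le C\sigma\sqrt{n\log n/p}$ except with probability $n^{-10}$.

Each row of $G^\circ B$ and of $G^{\circ\top}A$ is a centered Gaussian vector with mean squared norm at most $2\sigma^2n\rho^2/p$. Except with probability $n^{-10}$, all of these rows have norm at most $C\sigma\rho\sqrt{n\log n/p}$. So (C) holds, and Theorem 3(a) applies. ∎

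**Corollary 2.** An $n\times n$ matrix with independent centered entries, bounded by one and with variances at most $p$, has expected spectral norm at most $C(\sqrt{np}+\sqrt{\log n})$ [30]. Hence, with probability at least $0.995$, we have $\|\nabla f(M)\|\le\lambda/2$ and all degrees are at most $2np$. On this event, (3.2) and convexity give

$$-\tfrac\lambda2\big(\|X\|_*+\|M\|_*\big)\le f(X)-f(M)\le\tfrac{10}9\lambda\|M\|_*-\lambda\|X\|_*.$$

Thus $\|X\|_*\le4\|M\|_*$ and $f(X)-f(M)\le2\lambda\|M\|_*$.

Let $\bar f=\mathbb Ef$. Each entrywise loss is $1$-Lipschitz. Symmetrization, the contraction principle and the same spectral bound give

$$\mathbb E\sup_{\|X'\|_*\le4\|M\|_*}\big|(f-\bar f)(X')-(f-\bar f)(0)\big|\le C\|M\|_*\sqrt{n/p}.$$

By Markov's inequality, $\bar f(X)-\bar f(M)\le C'\|M\|_*\sqrt{n/p}$ at all second-order critical points, with total probability at least $0.99$. The left side is the sum of the Kullback–Leibler divergences in the statement. ∎

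## References

[1] S. Burer and R. Monteiro. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. *Math. Program.*, 2003.

[2] N. Srebro, J. Rennie and T. Jaakkola. Maximum-margin matrix factorization. *NIPS*, 2004.

[3] Q. Li, Z. Zhu and G. Tang. The non-convex geometry of low-rank matrix optimization. arXiv:1611.03060.

[4] E. Candès and T. Tao. The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inf. Theory*, 2010.

[5] M. Davenport, Y. Plan, E. van den Berg and M. Wootters. 1-bit matrix completion. *Inf. Inference*, 2014.

[6] R. Y. Zhang. Improved global guarantees for the nonconvex Burer–Monteiro factorization via rank overparameterization. *Math. Program.*, 2024.

[7] W. Ouyang, T. K. Pong and M.-C. Yue. Burer–Monteiro factorizability of nuclear norm regularized optimization. arXiv:2505.00349.

[8] A. McRae and R. Y. Zhang. Sharp recovery and landscape guarantees for the nonconvex matrix LASSO. arXiv:2604.19381.

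[9] A. McRae. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146.

[10] N. Boumal, V. Voroninski and A. Bandeira. The non-convex Burer–Monteiro approach works on smooth semidefinite programs. *NIPS*, 2016.

[11] S. Bhojanapalli, N. Boumal, P. Jain and P. Netrapalli. Smoothed analysis for low-rank solutions to semidefinite programs in quadratic penalty form. *COLT*, 2018.

[12] R. Ge, J. D. Lee and T. Ma. Matrix completion has no spurious local minimum. *NIPS*, 2016.

[13] R. Ge, C. Jin and Y. Zheng. No spurious local minima in nonconvex low rank problems: a unified geometric analysis. *ICML*, 2017.

[14] J. Chen and X. Li. Model-free nonconvex matrix completion: local minima analysis and applications in memory-efficient kernel PCA. *JMLR*, 2019.

[15] C. Ma, K. Wang, Y. Chi and Y. Chen. Implicit regularization in nonconvex statistical estimation. *Found. Comput. Math.*, 2020.

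[16] J.-F. Cai, X. Lu and J. You. Near-optimal nonconvex matrix completion. arXiv:2609.17048.

[17] E. Hariri. Optimal matrix completion. arXiv:2611.40571.

[18] H. Yan et al. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

[19] W. Dai, O. Milenkovic and E. Kerman. Subspace evolution and transfer (SET) for low-rank matrix completion. *IEEE Trans. Signal Process.*, 2011.

[20] N. Gillis and F. Glineur. Low-rank matrix approximation with weights or missing data is NP-hard. *SIAM J. Matrix Anal. Appl.*, 2011.

[21] B. Yalçın, H. Zhang, J. Lavaei and S. Sojoudi. Factorization approach for low-complexity matrix completion problems: exponential number of spurious solutions and failure of gradient methods. *AISTATS*, 2022.

[22] S. Mei, T. Misiakiewicz, A. Montanari and R. Oliveira. Solving SDPs for synchronization and MaxCut problems via the Grothendieck inequality. *COLT*, 2017.

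[23] A. McRae and N. Boumal. Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs. *SIAM J. Optim.*, 2024.

[24] T. Zhang. Covering number bounds of certain regularized linear function classes. *JMLR*, 2002.

[25] N. Srebro, K. Sridharan and A. Tewari. Smoothness, low noise and fast rates. *NIPS*, 2010.

[26] R. Foygel and N. Srebro. Concentration-based guarantees for low-rank matrix reconstruction. *COLT*, 2011.

[27] Y. Chen. Incoherence-optimal matrix completion. *IEEE Trans. Inf. Theory*, 2015.

[28] C. Jin, R. Ge, P. Netrapalli, S. Kakade and M. Jordan. How to escape saddle points efficiently. *ICML*, 2017.

[29] R. Powers and E. Størmer. Free states of the canonical anticommutation relations. *Comm. Math. Phys.*, 1970.

[30] A. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.*, 2016.
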